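# A FIRST ORDER SURFACE TRANSITION OVER AN ARBITRARY BULK

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The semi-infinite Blume–Capel model on the simple cubic lattice is proved to have a first order surface transition whenever the reduced surface coupling is at least 2. This holds for all values of the bulk parameters, so the bulk may be disordered, ordered, critical or at coexistence. If both couplings are at least 11/4 and the bulk is disordered, the surface magnetization drops from more than 0.97 to zero. This establishes the transition along the whole line that Buzano and Pelizzola obtained from a truncated series.

---

The Blume–Capel ferromagnet with a free surface is a basic lattice model of surface ordering in magnets and helium mixtures. Besides a disordered phase (D) and an ordered phase (O), it has a phase (S) in which only the surface orders. The D–S transition is called the *surface* transition, and the S–O transition the *extraordinary* one.

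The order of the surface transition has been disputed. Mean field theory [1] and one renormalization scheme [2] allow it to be first order, while another scheme [3] forbids this at positive temperature. Buzano and Pelizzola [4] compared fifth order series for the two free energies, with equal surface and bulk couplings. They found a first order line, considered it reliable for reduced couplings above about 2.78, and noted that the argument is not rigorous. Their later cluster variation study [5] agrees with this line and predicts a first order surface transition over an ordered bulk as well.

On the infinite lattice, the transition is known rigorously to be first order at low temperature [6] and continuous at small anisotropy [7]. For half-spaces there is a detailed theory of the Ising model [8,9], and first order transitions have been proved for Ising layering at low temperature [10] and for the Potts surface at large $q$ [11]. These last two results use contour expansions, which need a small parameter in the bulk and cannot reach a critical bulk. We know of no published proof for the Blume–Capel surface.

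This Letter gives a proof with an explicit threshold that does not depend on the bulk. The method is a Peierls argument based on chessboard estimates [12], as used for first order transitions in [13]. The new ingredient is a bound on the probability of a surface configuration from which the bulk drops out. It comes from applying a known sorting inequality [14] to all the translates of the configuration.

Let the sites form layers $k=0,1,2,\dots$, each a copy of $\mathbb Z^2$, with layer 0 the surface. For $S_i\in\{-1,0,1\}$ the hamiltonian is

$$-\beta H=J_s\sum_{\langle ij\rangle\subset\,\text{surface}}S_iS_j-\Delta_s\sum_{i\in\text{surface}}S_i^2+J_b\sum_{\text{other }\langle ij\rangle}S_iS_j-\Delta_b\sum_{\text{other }i}S_i^2 ,\tag{1}$$

with $J_s>0$ and $J_b\ge0$.

Freeze layer $M$ to a value $b\in\{0,+1\}$; the choice $b=0$ is the free boundary of [4]. Let $Z^b_{L,M}$ be the partition function when each layer is a torus of $N=L^2$ sites, with $L$ even. Let $\nu^b_M$ be the Gibbs state of the infinite slab with plus lateral boundary conditions, and let $\nu^b=\lim_M\nu^b_M$. Thus $\nu^+$ is the plus state of the half-space. We write $\nu_\infty$ for the plus state of the bulk model on $\mathbb Z^3$, and call the bulk *disordered* if $\nu_\infty(S_i)=0$.

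For the surface origin $o$, put $q^b=\nu^b(S_o^2)$ and $m=\nu^+(S_o)$. Up to a term independent of $\Delta_s$, the surface free energy is

$$f^b(\Delta_s)=-\lim_{M\to\infty}\lim_{L\to\infty}\frac1N\ln\frac{Z^b_{L,M}(\Delta_s)}{Z^b_{L,M}(0)}=\int_0^{\Delta_s}q^b\,d\Delta .\tag{2}$$

The second equality follows from convexity in each slab and bounded convergence. We also need

$$g^b=\lim_{M\to\infty}\lim_{L\to\infty}\frac1N\ln\Big\langle\exp\Big(J_b\sum_{i\in\text{layer }1}S_i\Big)\Big\rangle\in[0,J_b],\tag{3}$$

where the average is taken with the surface layer removed. The limits in $M$ exist by property (G) below.

**Theorem 1.** *Let $J_s\ge2$, and let $J_b\ge0$, $\Delta_b\in\mathbb R$ and $b$ be arbitrary.*

*(a) There is a value $\Delta^*$ of $\Delta_s$ at which $q^b$ jumps, so that $f^b$ is not differentiable. For $b=+1$, the magnetization $m$ jumps there too.*

*(b) Let $J_s\ge11/4$ and $\delta=3.5\,e^{-2J_s}<0.015$. Then $\Delta^*$ can be chosen so that $\nu^b(S_o=+1)\ge1-\delta$ for $\Delta_s<\Delta^*$ and $q^b\le2\delta$ for $\Delta_s>\Delta^*$. It satisfies*

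$$|\Delta^*-2J_s-g^b|\le2.1\,\delta .\tag{4}$$

**Theorem 2.** *Let $J_s,J_b\ge11/4$, let the bulk be disordered, and take $\Delta^*$ from Theorem 1(b) with $b=+1$. For $\Delta_s\le\Delta^*$ one has $m>0.97$. For $\Delta_s>\Delta^*$ the half-space has a unique Gibbs state and $m=0$.*

Theorem 2 holds arbitrarily close to bulk coexistence. In the setting of [4] it gives the following.

**Corollary.** *Let $J_s=J_b=J\ge11/4$ and $\Delta_b=(3/2+\epsilon)\Delta_s$, with $\epsilon\ge8e^{-2J}/J$; it suffices that $\epsilon\ge0.012$. As $\Delta_s$ increases, the model passes from O to S and then from S to D. The bulk magnetization at the first transition, and $m$ at the second, drop from more than 0.97 to zero.*

We use three standard properties of finite ferromagnets. All of them pass to limits.

**(G)** With nonnegative fields, monomials in the spins have nonnegative means and covariances [15]. Their means therefore decrease when an anisotropy grows or a spin is frozen to 0, and increase when a spin is frozen to $+1$.

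**(F)** The Boltzmann weight is log-supermodular, $W(\sigma)W(\sigma')\le W(\sigma\vee\sigma')W(\sigma\wedge\sigma')$, and so are its marginals [16]. This gives the FKG inequality and monotonicity in the boundary condition.

**(N)** With nonnegative fields, the variables $n_i=S_i^2$ also satisfy the FKG inequality, and their law decreases stochastically as an anisotropy grows [17]. Indeed, given the other $n_j$, the odds of $n_i=1$ are $2e^{-\Delta_i}\langle\cosh\theta_i\rangle$. Here $\theta_i$ is the local field, and the average is in the Ising model on the other occupied sites. By (G) these odds increase with the occupied set.

Call a nearest neighbour spin-1 ferromagnet on a finite stack of tori *layered* if its couplings, anisotropies and fields depend only on the layer. A *layered state* is a local limit of such measures as $L\to\infty$, or a limit of such limits.

The state $\nu^b_M$ is layered. To see this, add a uniform field $h>0$. For all but countably many $h$ the slab has a unique Gibbs state [18], which is then the limit of the torus measures. As $h\downarrow0$ these states tend to the maximal state $\nu^b_M$. Letting the thickness grow shows that $\nu^b$ and $\nu_\infty$ are layered too.

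The states $\nu^b_M$, $\nu^+$ and $\nu_\infty$ are extremal, hence ergodic under horizontal translations. By (F), each of them dominates its image under the spin flip.

We begin with the estimate that removes the bulk. Fix $J\ge2$ and put $t=e^{-J/2}$.

**Lemma 1.** *Let $P$ be a layered measure, and let $K$ be a set of layers whose in-plane couplings are at least $J$. Every configuration $\sigma$ of these layers satisfies*

$$P(\sigma)\le\prod_{k\in K}\ \prod_{\langle ij\rangle\subset\,\text{layer }k}t^{(\sigma_i-\sigma_j)^2}.\tag{5}$$

*Proof.* Let $G(\sigma)$ be the left side divided by the right side. The division lowers the in-plane couplings in $K$ by $J$ and changes single-site terms. All couplings remain nonnegative, so $G$ is log-supermodular by (F). It is also invariant under horizontal translations.

Let $\sigma^1,\dots,\sigma^N$ be the $N$ translates of $\sigma$. Replacing two of them by their pointwise minimum and maximum does not decrease $\prod_aG(\sigma^a)$. A fixed finite sequence of such replacements, for example bubble sort, orders the $N$ values at every site at once. Call the result $\tau^1\le\dots\le\tau^N$.

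At any site of layer $k$, the $N$ values being sorted are exactly the $N$ spins of $\sigma$ in that layer. Hence each $\tau^a$ is constant on each layer, and $G(\tau^a)=P(\tau^a)\le1$. Therefore $G(\sigma)^N\le\prod_aG(\tau^a)\le1$. ∎

A layered measure is reflection positive with respect to the lattice planes perpendicular to the layers. The chessboard estimate [12] thus reads

$$P\Big(\bigcap_pA_p\Big)\le\prod_pP(\hat A_p)^{1/N}.\tag{6}$$

Here the $p$ are distinct plaquettes of the torus, and $A_p$ depends on the column of spins at the four corners of $p$. The event $\hat A_p$ is obtained by reflecting $A_p$ into all $N$ columns.

Call a site *plus* if $S_i=+1$ and *non-plus* otherwise. A *wall* is a self-avoiding path or polygon on the dual lattice of a layer, with only plus sites along one side and only non-plus sites along the other. Put $w=1.01\,t$.

**Lemma 2.** *Consider a layered state, and layers with in-plane coupling at least $J$.*

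*(i) A given path of $n$ edges is a wall with prescribed plus side with probability at most $w^{n-1}$. For a polygon the bound is $w^n$.*

*(ii) Let $\gamma_1,\dots,\gamma_r$ be polygons, those in the same layer having disjoint interiors. The probability that all are walls with the plus side inside is at most $w^{|\gamma_1|+\dots+|\gamma_r|}$.*

*Proof.* It suffices to work on the torus. At each interior vertex a wall forces one of the first three patterns of Table I, up to symmetry. In (ii), two walls cannot share an edge, and where they share a vertex they force the fourth pattern.

**Table I.** Plaquette patterns, written as top row / bottom row. The symbol $\bullet$ denotes a non-plus spin and $*$ an arbitrary spin.

| Pattern | Occurs at | Bound $W$ per $2\times2$ cell |
|---|---|---|
| $+\,+\ /\ \bullet\,\bullet$ | straight step | $(t^2+t^8)^2$ |
| $+\,\bullet\ /\ \bullet\,*$ | turn around a plus site | $(t^2+t^{10})^2+(t^4+t^{16})^2+(t^4+t^8)^2$ |
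| $\bullet\,+\ /\ +\,*$ | turn around a non-plus site | $(t^4+t^{16})(1+t^4+t^{16})$ |
| $+\,\bullet\ /\ \bullet\,+$ | contact of two walls | $(t^4+t^{16})^2$ |

Reflecting a pattern extends it periodically over the layer. We claim that the sum of $\prod t^{(\sigma_i-\sigma_j)^2}$ over the configurations allowed by the extended pattern is at most $W^{N/4}$.

In the first row, bound the bonds between two non-plus sites by 1. Each non-plus site then contributes $t^2+t^8$. In the third and fourth rows every unfixed site has four plus neighbours, so the sum factorizes.

In the second row every bond has exactly one endpoint marked $\bullet$. Such a site has two plus neighbours and two arbitrary neighbours, with spins $c$ and $c'$. Summing over it gives

$$V(c,c')=t^{2+c^2+c'^2}+t^{8+(c+1)^2+(c'+1)^2}\le\sqrt{V(c,c)V(c',c')},$$

by the Cauchy–Schwarz inequality. Each arbitrary site then contributes $\sum_cV(c,c)^2$, which is the entry in the table.

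Since $t\le e^{-1}$, the first three entries are at most $t^4(1+2t^4+5t^8)\le1.04\,t^4\le w^4$. The fourth is at most $w^8$.

Now let $A_p$ be the intersection of the patterns forced in the various layers of column $p$. By Lemma 1, $P(\hat A_p)^{1/N}$ is at most one factor $w$ for each passage of a wall through that column. The lemma follows from (6). ∎

Let $c_n$ count the $n$-step self-avoiding walks from a given vertex. The connective constant $\mu=\lim c_n^{1/n}$ of the square lattice is less than $2.6792$ [19]. For $J\ge2$ this gives

$$\mu w<2.6792\times1.01/e<0.996 .\tag{7}$$

For larger $J$ we need two explicit sums. Let $p_n$ count polygons of length $n$ up to translation. Such a polygon has area at most $n^2/16$, and we put

$$\Sigma_\ell=\sum_np_n\,(n^2/16)^\ell\,w^n,\qquad\ell=1,2.$$

For $n=4,6,\dots,16$ the values of $p_n$ are $1,2,7,28,124,588,2938$ [20].

For the remaining terms we use a variant of Hammersley's concatenation [21]. Place the top edge of the rightmost vertical line of one polygon on the bottom edge of the leftmost vertical line of another, and delete this edge. The lexicographic order of the vertices recovers both polygons, so $p_np_{n'}\le p_{n+n'-2}$. Iterating gives $p_n^r\le c_{r(n-2)+1}$, and hence $p_n\le\mu^{n-2}$.

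At $J=11/4$ we have $w\le0.2554$, so $p_nw^n\le0.14\,(0.469)^{n/2}$. The terms with $n\le16$ contribute less than $0.0064$ to $\Sigma_1$ and less than $0.012$ to $\Sigma_2$. The tails are bounded by geometric series, with first terms $0.00312$ and $0.0631$ and ratios $0.58$ and $0.72$. They are therefore less than $0.0075$ and $0.23$. Every term decreases with $J$ at least as fast as $e^{-2J}$, so

$$\Sigma_1\le\delta(J):=3.5\,e^{-2J}<0.015,\qquad\Sigma_2<1/4\qquad(J\ge11/4).\tag{8}$$

We can now show that each layer must choose between two structures. A *cluster* is a nearest neighbour component, within a layer, of the plus sites or of the non-plus sites. Let $\Lambda_R=[-R,R]^2$, and measure diameters in the maximum norm.

**Lemma 3.** *Let $\nu$ be an ergodic layered state, and consider a layer with in-plane coupling at least $J\ge2$.*

*(i) Almost surely the layer has exactly one infinite cluster, and its type is deterministic. We call the layer dense if this cluster is plus, and dilute otherwise.*

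*(ii) There is a universal sequence $\eta_R\to0$ such that, with probability at least $1-\eta_R$, the infinite cluster meets $\Lambda_R$ and every finite cluster meeting $\Lambda_R$ has diameter less than $R$.*

*(iii) If $J\ge11/4$, then $\nu(S_i=+1)\ge1-\delta(J)$ in a dense layer and $\nu(S_i=+1)\le\delta(J)$ in a dilute one.*

*Proof.* Orient the dual edges between plus and non-plus sites so that the plus site is on the left. Call their connected components *contours*. Each vertex has equal in-degree and out-degree. So if the set of vertices reachable from a vertex is finite, no edge enters or leaves it, and it is the whole contour.

An infinite contour therefore contains arbitrarily long walls starting at each of its vertices. By Lemma 2 and (7), this has probability zero. Likewise, a finite contour of diameter $d$ contains a wall of $d$ edges. The probability that some contour of diameter at least $R$ encloses a site of $\Lambda_R$ is thus at most

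$$\eta_R=\sum_{d\ge R}16\,d^2\,c_d\,(1.01/e)^{d-1},$$

which tends to zero.

It follows that each site is enclosed by finitely many contours. The sites outside all contours then form one infinite cluster, and every other cluster lies inside a contour. This gives (i), by ergodicity, and also (ii).

A site whose type is opposite to that of the infinite cluster lies in a finite cluster. The outer boundary of that cluster, after its holes are filled, is a closed wall with the site's type inside. By Lemma 2 this has probability at most $\Sigma_1$, which proves (iii). ∎

*Proof of Theorem 1(a).* Fix $R$ with $\eta_R\le0.1$, and let $B$ be the square $\Lambda_{2R}$ of the surface. Let $F$ be the event that $\Lambda_R$ is joined to the boundary of $B$ by a surface path whose spins are all $+1$ or all $-1$. This event is invariant under the spin flip.

Apply Lemma 3 to $\nu^b_M$. If the surface is dense, $\nu^b_M(F)\ge0.9$. If it is dilute, a path of $+1$ spins has probability at most $0.1$. A path of $-1$ spins is no more likely, since the state dominates its spin flip. Hence $\nu^b_M(F)\le0.2$.

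Both cases occur, uniformly in $M$. For large $\Delta_s$, the bound $\nu^b_M(S_o\ne0)\le2e^{4J_s+J_b-\Delta_s}$ makes $F$ unlikely. For very negative $\Delta_s$, the bound $\nu^b_M(S_o=0)\le e^{\Delta_s}/2$ shows that $B$ contains no zero with probability at least $0.9$. A dilute surface would then supply a path of $-1$ spins with probability at least $0.8$, which is impossible.

Letting $M\to\infty$, the function $\Delta_s\mapsto\nu^b(F)$ takes values in both $[0,0.2]$ and $[0.9,1]$, and nowhere else. It therefore has a discontinuity, at some $\Delta^*$.

We show that $q^b$ jumps there, by an argument in the spirit of Lebowitz [22]. Let $\nu'$ and $\nu''$ be the limits of $\nu^b$ as $\Delta_s\to\Delta^*$ from below and from above. They exist by (G), and both are Gibbs states at $\Delta^*$. Suppose that $\nu'(S_o^2)=\nu''(S_o^2)$.

Let $E_0$ be the event that all spins of $B$ vanish. Both $1-\mathbf 1_{E_0}$ and $\sum_{i\in B}n_i-(1-\mathbf 1_{E_0})$ are increasing in the $n_i$. Their sum has the same mean in the two states, so (N) gives $\nu'(E_0)=\nu''(E_0)$.

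For $i\in B$, let $\theta_i$ be the field exerted on $i$ by the spins outside $B$. Let $H_B$ be the part of (1) internal to $B$. For any function $\Phi$ of the spins of $B$ and for $\nu=\nu',\nu''$, the Gibbs property gives

$$\frac{\nu(\Phi)}{\nu(E_0)}=\sum_\alpha a_\alpha(\Phi)\,\nu(\theta^\alpha\mid E_0),\qquad a_\alpha(\Phi)=\frac1{\alpha!}\sum_\sigma\Phi(\sigma)\,\sigma^\alpha e^{-\beta H_B(\sigma)},\tag{9}$$

where $\alpha$ runs over multi-indices on $B$. If $\Phi$ is even under the spin flip, only even $|\alpha|$ contribute.

Take $\Phi=1$. Then $a_\alpha(1)>0$ for every even $|\alpha|$. Indeed, for each occupied set the sum over signs is a nonnegative Ising correlation, and it is strictly positive when the connected set $B$ is fully occupied. Conditioning on $E_0$ merely deletes the sites of $B$, so (G) gives $\nu'(\theta^\alpha\mid E_0)\ge\nu''(\theta^\alpha\mid E_0)$. The left side of (9) is the same in both states, so equality holds for every even $|\alpha|$.

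By (9), $\nu'$ and $\nu''$ then agree on all even functions of the spins of $B$. The means of even monomials are monotone in $\Delta_s$, so they are continuous at $\Delta^*$. Since $\mathbf 1_F$ is a linear combination of such monomials, $\nu^b(F)$ is continuous there. This contradiction shows that $q^b$ jumps, and (2) shows that $f^b$ has a kink.

Finally let $b=+1$. The means of monomials in $\nu^+$ are infima of continuous nonincreasing functions of $\Delta_s$, so they are left continuous. Thus $\nu'$ is the plus state at $\Delta^*$, and it dominates $\nu''$. If the two surface magnetizations were equal, a monotone coupling would make the surface spins agree almost surely. This contradicts the jump of $q^+$. ∎

*Proof of Theorem 1(b).* We have $\nu^b_M(S_o=-1)\le\nu^b_M(S_o=+1)$. By Lemma 3(iii) and the limit $M\to\infty$, for each $\Delta_s$ either $\nu^b(S_o=+1)\ge1-\delta$ or $q^b\le2\delta$. The function $q^b$ decreases from 1 to 0, so a single point $\Delta^*$ separates the two cases.

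To locate it, work in $\nu=\nu^b_M$ and let $B$ be a large square of the surface. By (F) and (N),

$$\nu(S_o=+1)^{|B|}\le\frac{\nu(S\equiv+1\text{ on }B)}{\nu(S\equiv0\text{ on }B)}\le\nu(S_o=0)^{-|B|}.$$

Changing the lateral boundary condition around the column over $B$ changes the middle ratio by a factor $e^{O(M|\partial B|)}$. The ratio therefore equals $\exp[\,|B|(2J_s-\Delta_s+g^b_M)+o(|B|)\,]$, where $g^b_M$ is the inner limit in (3). Letting $B$ and then $M$ grow, we find

$$\ln\nu^b(S_o=+1)\le2J_s+g^b-\Delta_s\le-\ln\nu^b(S_o=0).\tag{10}$$

Use the left inequality just below $\Delta^*$ and the right one just above. This gives $\ln(1-2\delta)\le\Delta^*-2J_s-g^b\le-\ln(1-\delta)$, which implies (4). ∎

It remains to show that a dilute surface over a disordered bulk carries no magnetization. We first exclude order spread over many layers, and then an ordered layer hidden beneath the surface.

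**Lemma 4.** *Let $J_s,J_b\ge11/4$. If every layer of $\nu^+$ is dilute, the half-space has a unique Gibbs state and zero magnetization. The same holds for $\nu_\infty$ on $\mathbb Z^3$.*

*Proof.* Fill the holes of each plus cluster in each layer. The resulting sets in one layer are nested or disjoint, and each site lies in finitely many of them. Call the maximal ones *islands*. Their boundaries are closed walls with the plus side inside.

Suppose an infinite three-dimensional path of plus sites starts at a site $i$. For every $r$ it yields a chain of $r$ distinct islands. The first contains $i$, and consecutive islands lie in adjacent layers and have overlapping projections.

Apply Lemma 2(ii) and sum over the boundaries, starting from the last. If one polygon has area $A$, the sum over the next polygon $\gamma$ of $w^{|\gamma|}$ times its area is at most $2A\Sigma_2$. The chain thus has probability at most $\Sigma_2(2\Sigma_2)^{r-1}$, which tends to zero by (8). So there is no infinite plus path.

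We conclude as in [23]. From a large box, remove the sites joined to its exterior by plus paths, together with all neighbours of such sites and of exterior plus sites. The remaining set contains $i$ with probability tending to one. It is determined by the spins outside it, and all its boundary spins are at most 0. By (F) and spin flip symmetry, the conditional mean of $S_i$ is at most 0.

The plus state therefore has zero magnetization at every site. It coincides with the minus state, and uniqueness follows from (F). ∎

**Lemma 5.** *Let $J_s,J_b\ge11/4$ and let the bulk be disordered. If layer $k-1$ of $\nu^+$ is dilute, so is layer $k$.*

*Proof.* Let $Q^{ab}_n$ be the zero-field measure on a stack of tori with bulk parameters, with layers 0 and $n$ frozen to $a,b\in\{0,+1\}$. Put $\kappa=0.96$.

The layers of $\nu_\infty$ are dilute, since dense layers would be magnetized. Hence $\nu_\infty(S_i^2)<0.03$, and the mean of $S_i^2$ at the centre of a large enough cube with plus boundary is below $0.04$. By (G) and (N), there is a $j_0$ such that, for all large $L$,

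$$Q^{ab}_n(\text{layer }j\equiv0)\ge\kappa^N\qquad\text{whenever }j\ge j_0\text{ and }n-j\ge j_0 .\tag{11}$$

Let $T$ be the symmetric transfer matrix between layers, $\lambda$ its largest eigenvalue, and $\Omega$ the positive unit eigenvector. For the constant configurations,

$$T(0,0)=1,\qquad T(+,+)=e^{N(3J_b-\Delta_b)},\qquad T(0,+)=e^{N(2J_b-\Delta_b)/2}.$$

Therefore

$$T(0,+)=e^{-NJ_b/2}\sqrt{T(0,0)\,T(+,+)}\le e^{-NJ_b/2}\lambda .$$

Letting $j$ and $n-j$ tend to infinity in (11) gives $\Omega(0)^2\ge\kappa^N$.

The indicator that layer 1 is all plus equals $\prod_i(S_i+S_i^2)/2$. By (G), its mean under $Q_j^{00}$ increases with $j$, and so it is bounded by its limit:

$$Q^{00}_j(\text{layer }1\equiv+1)\le\frac{T(0,+)\,\Omega(+)}{\lambda\,\Omega(0)}\le\big(e^{-J_b/2}\kappa^{-1/2}\big)^N .$$

Now consider $Q^{0+}_n$ with $n$ large, and take $j=j_0+1$. Given that layer 1 is all plus, (11) shows that layer $j$ vanishes with probability at least $\kappa^N$. Given that layer $j$ vanishes, the layers between 0 and $j$ have law $Q_j^{00}$. Hence

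$$Q^{0+}_n(\text{layer }1\equiv+1)\le\kappa^{-N}Q^{00}_j(\text{layer }1\equiv+1)\le\big(e^{-J_b/2}\kappa^{-3/2}\big)^N\le(0.3)^N .\tag{12}$$

Return to the model (1) on the torus, with layer $M$ frozen to $+1$ and a field $h>0$. Let $E$ be the event that, in a given plaquette column, the four spins of layer $k-1$ are non-plus and the four spins of layer $k$ are plus. By (6) and (F),

$$P(E)^N\le P(\text{layer }k\equiv+1\mid\text{layer }k-1\equiv0)\le e^{2hMN}\,Q^{0+}_{M-k+1}(\text{layer }1\equiv+1).$$

Let $L\to\infty$, then $h\downarrow0$, then $M\to\infty$. By (12), $\nu^+(E)\le0.3$. If layer $k-1$ were dilute and layer $k$ dense, Lemma 3(iii) would give $\nu^+(E)\ge1-8\times0.015=0.88$. ∎

*Proof of Theorem 2.* For $\Delta_s<\Delta^*$, Theorem 1(b) gives $m\ge1-2\delta>0.97$. Left continuity extends this to $\Delta_s=\Delta^*$. For $\Delta_s>\Delta^*$ the surface is dilute. By Lemma 5 every layer is dilute, and Lemma 4 applies. ∎

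*Proof of the Corollary.* Put $\delta=\delta(J)$. All layers of $\nu_\infty$ have the same type. By Lemmas 3 and 4, the bulk magnetization is either above $0.97$ or zero, and the first case holds for very negative $\Delta_b$.

The argument leading to (10), applied to a cube, gives $\ln\nu_\infty(S_i=+1)\le3J-\Delta_b$. So the bulk is disordered when $\Delta_b>3J+1.1\,\delta$. By (4) and $g^+\ge0$, we have $m>0.97$ when $\Delta_s<2J-2.1\,\delta$.

Both conditions hold on an interval of the ray $\Delta_b=(3/2+\epsilon)\Delta_s$ provided that $\epsilon(2J-2.1\,\delta)>4.25\,\delta$. This follows from $\epsilon\ge8e^{-2J}/J$. On that interval the model is in the S phase.

By (G), both magnetizations are nonincreasing along the ray. The bulk magnetization therefore makes its drop to zero before the interval. Beyond the interval, Theorem 2 allows only $m>0.97$ or $m=0$, and (4) with $g^+\le J$ gives $m=0$ for large $\Delta_s$. ∎

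The line drawn in [4] has $\epsilon=0.03$ and $J>2.78$, so the Corollary covers its entire range. At lowest order the series of [4] give $\Delta^*-2J\simeq e^{J-\Delta_b}-e^{-2J}$. This is consistent with (4), the term $e^{J-\Delta_b}$ being the leading contribution to $g^b$.

In summary, the semi-infinite Blume–Capel model has a first order surface transition for every $J_s\ge2$, whatever the bulk parameters. This includes the D–S transition proposed in [4] and the transition over an ordered bulk predicted in [5], and it rules out the conclusion of [3]. It also includes critical and tricritical bulks, where no low temperature expansion is available.

The threshold leaves little room. At $J_b=0$ the surface is the square lattice model, whose tricritical coupling is numerically about $1.64$ [24], so no threshold valid for every bulk is expected to be lower than that. Two points are not settled here. For $2\le J_s<11/4$ we do not determine the size or the number of the jumps. For a disordered or critical bulk with $J_b<11/4$ we prove the jump, but not that the magnetization vanishes on the dilute side.
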